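# Quadratic Suppression of Pump-induced Noise in Microwave to Optics Conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a mechanically mediated microwave-to-optics converter, the heat left by the optical pump adds noise that grows with the conversion rate. Here we show theoretically that the law governing this trade-off can be changed. Consider a converter with electromechanical coupling $g$ that handles $R$ signals per second at efficiency $\eta$, and let $\epsilon$ measure the heating per unit of pump. We prove that its input-referred noise is at least $\epsilon\eta R/4g$, for any pump waveform, if it uses a single mechanical mode or a static microwave circuit. This class includes the best devices demonstrated so far. We then construct a converter that goes below this floor. A frequency-swept microwave resonator emits the signal as a long acoustic chirp, which a dispersive waveguide compresses onto a strongly heat-sunk optomechanical mode. The noise falls to $2.9\,\epsilon\eta R^2/g^2$ at low efficiency, and the quadratic scaling holds at every efficiency below one. We also prove that no passive converter with a static mechanical structure can go below $\epsilon\eta R^2/4g^2$, so the scaling is optimal.

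## Introduction

An optical link between superconducting processors needs converters that add much less than one photon of noise and deliver signals faster than the qubits decohere [1,2]. In optomechanical crystals these demands conflict. Each conversion requires a dose of pump light, and the absorbed part creates a bath that heats the mechanical mode long after the light has gone [3].

Stockill et al. [4] addressed this problem in gallium phosphide (GaP). They loaded a nanobeam mode through a piezoelectric block, read it with a 40-ns pump pulse, and let the device cool before repeating. The thermal occupation was $0.55\pm0.05$ at a total efficiency of $6.8\times10^{-8}$. Their loading efficiency was $3.6\times10^{-6}$, so the noise referred to the input was $N_{\rm add}\approx1.5\times10^5$.

Stronger electromechanical coupling [5,6] has since brought $N_{\rm add}$ below one, including in continuous operation [7]. Arnold et al. recently reached $N_{\rm add}=0.13$ at an efficiency of 0.15%, with $g=2\pi\times2.81$ MHz and pulses 60 µs apart [8]. Two-dimensional crystals reduce the heating itself [8–10]. Electro-optic converters, which we do not treat, reach lower noise at kilohertz rates, but they too become noisier as the rate rises [11].

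These mechanical converters differ in their parameters but share an operating principle. The electromechanical link both loads and cools the mechanical mode, so each signal is exposed to the hot bath for a time of order $1/g$ or longer. Theory has optimized such devices [12] and bounded their capacity [13] and matching bandwidth [14]. To our knowledge, it has not established whether this exposure is necessary.

Here we prove that it is necessary for the existing architectures, and we give an architecture that avoids it. At equal coupling, heating, efficiency and rate, its noise lies below the floor for existing architectures by a factor of about $g/12R$. We also prove that this scaling cannot be improved. These results are analytical, and we report no measurement.

The building blocks are known. Chirp compression comes from radar [15] and has been applied to single photons [16] and to on-chip sound [17]. Time-varying resonators are an established way around static bandwidth limits [18,19], and nanobeams have been coupled to phononic waveguides at the single-phonon level [20]. Our contributions are the use of these elements against pump heating, the resulting noise law, and the two lower bounds.

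## Results

We consider a microwave mode $c$ coupled to a piezoelectric mode $p$ at a rate $g_{\rm em}(t)$, with $|g_{\rm em}|\le g$. The mode $c$ has internal loss rate $\kappa_{\rm i}$ and belongs to an arbitrary linear circuit. This circuit may vary in time, but it is passive, meaning that it cannot create photons.

A static passive mechanical network joins $p$ to the nanobeam mode $b$. In the simplest case $p$ and $b$ are the same mode. A red-detuned pump of arbitrary waveform couples $b$ to an optical cavity of linewidth $\kappa$ at a rate $G(t)$. We measure the pump strength by $\Gamma(t)=4|G(t)|^2/\kappa$, whose time average is $\bar\Gamma$. All couplings are taken in the rotating-wave approximation.

### Characterization

Absorption adds thermal phonons to $b$ at a rate $h(t)$. Steady-state measurements find this rate roughly proportional to the pump power [21], and pulsed measurements find a delayed response [3,8]. We therefore take

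$$h(t)=\int_0^\infty K(s)\,\Gamma(t-s)\,ds ,\tag{1}$$

where the bounded kernel $K$ either decays monotonically or is a bi-exponential rise and decay. Every pump of period $T=1/R$, including a continuous one, then gives

$$h(t)\ge\epsilon\bar\Gamma,\qquad \epsilon=T\sum_{m\ge1}K(mT).\tag{2}$$

For a train of short pulses, equality holds just before each pulse (Supplementary section A). If the bath is slow enough to average over the pump, periodicity is not needed and $1/\epsilon$ is the continuous-wave quantum cooperativity.

The converter maps $R$ orthogonal microwave modes per second onto orthogonal optical modes, each with efficiency $\eta$. For continuous operation, $R$ is the bandwidth in use. We define $N_{\rm add}$ as the mean number of thermal photons per output mode, divided by $\eta$. Optical outcoupling loss scales signal and noise equally, so we leave it out of $\eta$.

### Conventional conversion

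We call a converter *conventional* if it has a single mechanical mode, or if its microwave circuit and $g_{\rm em}$ are constant in time. The converters of Refs. [4–8,10] are all of this kind. Our first result is that every conventional converter obeys

$$N_{\rm add}\ge\frac{\epsilon\eta}{4}\,\frac{R}{g}\tag{3}$$

(sections B and C). No matching network, pump shape or output filter avoids this floor.

The floor is within a factor $\pi$ of what an ideal version of the usual pulsed protocol achieves. A lossless swap from $c$ to $b$ exposes the signal for a time $\int_0^{\pi/2g}\sin^2(gt)\,dt=\pi/4g$. Weak readout pulses need $\bar\Gamma=\eta R$, which gives $N_{\rm add}=(\pi/4)\,\epsilon\eta R/g$.

### Chirped conversion

To go below Eq. (3), a converter needs both several mechanical modes and a time-dependent microwave circuit. We couple $p$ and $b$ to a cold phononic waveguide, each at a rate $W\gg g$. Sound travels one way, from $p$ to $b$ and then to an absorber. Section G shows how to arrange this with reciprocal components.

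The waveguide holds the thermal occupation of $b$ at $h/W$. On its own this damping does not help, because a signal from a static resonator would leak out of $b$ as quickly as the heat does. We restore the signal in three steps.

1. The signal is placed in $c$, whose frequency is swept almost linearly at a rate $\beta$ for a time $T$. The resonator slowly decays through $p$ and emits an acoustic chirp.
2. The waveguide has the transfer function $S(\omega)=\exp[i(\omega D-\omega^2/2\beta)]$. The frequency $\omega$ leaves at time $\omega/\beta$ and is delayed by $D-\omega/\beta$, so all frequencies reach the nanobeam at time $D$.
3. A short pump pulse of area $U=\int\Gamma\,dt$ reads $b$ at that moment.

The next sweep starts as soon as the previous one ends, so the delay $D$ does not reduce the rate.

A convenient setting keeps $g_{\rm em}=g$, takes $\beta=2\pi g^2/3$ and sweeps over a range $\sqrt3\,W$. The linewidth, and the probability $\eta_{\rm em}$ that the signal is in $b$ at the focus, are then (section E)

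$$W=\frac{2\pi}{3\sqrt3}\,\frac{g^2}{R},\qquad \eta_{\rm em}=\frac43\left(1-e^{-1}\right)^2=0.533 .\tag{4}$$

The error in $\sqrt{\eta_{\rm em}}$ is below $20(R/g)^2$. The loading efficiency therefore stays fixed while the cooling rate $W$ grows far beyond $g$.

The readout gives $\eta=\eta_{\rm em}(1-e^{-U})$, and the heating rate just before it is $h=\epsilon UR$. Hence

$$N_{\rm add}=\frac{h}{W\eta_{\rm em}}=\frac{\epsilon R}{W\eta_{\rm em}}\,\ln\frac{1}{1-\eta/\eta_{\rm em}} .\tag{5}$$

For $\eta\ll1$ and $R\ll g$, this becomes our main result,

$$N_{\rm add}\simeq2.91\,\epsilon\eta\left(\frac Rg\right)^2 .\tag{6}$$

This is lower than the conventional floor by a factor $g/11.7R$, and lower than the ideal swap by $g/3.7R$. The coupling needed to reach a given noise now scales as $N_{\rm add}^{-1/2}$ instead of $N_{\rm add}^{-1}$, which matters most for weak piezoelectrics such as GaP.

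Shaping $g_{\rm em}(t)$ brings $\eta_{\rm em}$ as close to one as desired, with $W$ still proportional to $g^2/R$. The quadratic law thus holds at every fixed $\eta<1$. For example, $\eta=1/2$ is reached with $N_{\rm add}\simeq7.0\,\epsilon(R/g)^2$.

### Optimality

Every converter in our model, conventional or not, obeys

$$N_{\rm add}\ge\frac{\epsilon\eta}{4}\,\frac{R\,\max(R,\kappa_{\rm i})}{g^2}\tag{7}$$

(sections B and D). Equation (6) is within a factor of 12 of this limit. When $R<\kappa_{\rm i}\ll g$, shortening the sweep to $1/\kappa_{\rm i}$ again meets Eq. (7) up to a constant (section F).

### Device parameters

The table evaluates Eqs. (3), (4) and (6) for lossless components. The GaP coupling is $g=(\omega_{\rm m}/2)[k_{\rm eff}^2C_{\rm res}/(C_{\rm res}+C_{\rm match})]^{1/2}$ at $\omega_{\rm m}=2\pi\times2.8$ GHz. It uses the simulated $k_{\rm eff}^2=1.59\times10^{-6}$ and $C_{\rm res}=0.17$ fF of Ref. [4], with the $C_{\rm match}=2$ fF projected there, and is not a measured value.

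| Coupling | $g/2\pi$ | $1/R$ | $W/2\pi$ | Sweep range | Noise reduction vs. floor (3) | vs. ideal swap |
|---|---|---|---|---|---|---|
| GaP, projected [4] | 0.49 MHz | 10 µs | 18 MHz | 32 MHz | 2.6 | 8.3 |
| GaP, projected [4] | 0.49 MHz | 50 µs | 91 MHz | 158 MHz | 13 | 41 |
| Measured in [8] | 2.81 MHz | 2 µs | 120 MHz | 208 MHz | 3.0 | 9.5 |

The error term in Eq. (4) changes these reductions by at most 13%. Microwave loss and a waveguide power transmission $\lambda$ raise Eq. (6) by at most $\lambda^{-2}e^{2\kappa_{\rm i}T}$. This factor is 1.5 for $\lambda=0.9$ and $\kappa_{\rm i}T=0.1$.

## Discussion

We have shown that the noise from accumulated pump heat scales at best as $R/g$ in existing converter architectures. Acoustic pulse compression lowers this to $(R/g)^2$, which is optimal for passive converters with static mechanics. The gain arises because the weak piezoelectric link works throughout each cycle, while the signal spends only a time $1/W$ in the hot mode.

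This is an improvement in the achievable trade-off and not a measured record. A demonstration needs components beyond those of present converters. The last row of the table requires a rapidly tunable resonator with about a hundredth of the internal loss reported in Ref. [8]. It also requires a low-loss line with microseconds of dispersive delay. On-chip delays of 2.5 µs exist [22], but not yet within a quantum converter. In addition, $W$ must remain well below both $\kappa$ and the mechanical frequency.

The model assumes that the microwave circuit and the waveguide stay cold. The scheme also does not suppress heat that acts within the readout pulse itself, including Stokes scattering. An instantaneous heating rate $\epsilon_0\Gamma(t)$ adds $\epsilon_0\eta/3\eta_{\rm em}^2$ to $N_{\rm add}$ for weak pulses, so a device limited by such heating gains nothing. The benefit lies where heat from earlier pulses sets the repetition rate.

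Parametric gain [23] and switchable mechanical couplings fall outside our bounds and are possible routes beyond Eq. (7).

## Supplementary Information

### A. Equations of motion and heating

All couplings conserve excitation number, so the Langevin equations for the annihilation operators have the same form as the classical amplitude equations. Let $\psi$ be the vector of mechanical amplitudes, including any waveguides. Write $p=\langle p|\psi\rangle$ and $b=\langle b|\psi\rangle$ for unit vectors $|p\rangle$ and $|b\rangle$. Omitting noise inputs,

$$\dot\psi=-M\psi-ig_{\rm em}c\,|p\rangle-iGa\,|b\rangle,\qquad \dot a=-\left(\tfrac\kappa2+i\Delta\right)a-iG^*b .\tag{S1}$$

Here $M$ is constant, with $M+M^\dagger\ge0$. It includes the small damping by the hot bath, which we take to be constant. The mode $c$ feels the force $-ig_{\rm em}^*p$, and the optical output field is $\sqrt\kappa\,a$. For functions of time, $\|\cdot\|$ is the $L^2$ norm.

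Consider a run of duration $\mathcal T$ containing $n=R\mathcal T$ orthonormal microwave inputs and $n$ orthonormal optical outputs $f_j$. A subscript $j$ on an amplitude denotes the response to input $j$. The conversion amplitudes $s_j=\langle f_j,\sqrt\kappa\,a_j\rangle$ satisfy $|s_j|^2=\eta$.

Let $x_j(t)$ be the amplitude produced in output $j$ by a unit kick to $b$ at time $t$. The bath force is delta-correlated, so it adds $\int h|x_j|^2dt$ photons to that output. With Eq. (2),

$$N_{\rm add}\ge\frac{\epsilon\bar\Gamma X}{n\eta},\qquad X=\sum_j\|x_j\|^2 .\tag{S2}$$

To derive Eq. (2), define $K_T(s)=\sum_{m\ge0}K(s+mT)$. A periodic pump gives

$$h(t)=\int_0^TK_T(s)\,\Gamma(t-s)\,ds\ \ge\ \bar\Gamma\,T\min K_T .$$

For decreasing $K$, the minimum is at $s=T$. For $K\propto e^{-s/\tau_1}-e^{-s/\tau_2}$ with $\tau_1>\tau_2$, we have $K_T(0)=K_T(T)$ and every stationary point is a maximum, so the same is true. Short pulses of area $U=\bar\Gamma T$ give $h=UK_T(T)=\epsilon\bar\Gamma$ just before each pulse.

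### B. Comparison with a damped converter

The idea is that a converter with little exposure to the bath is also insensitive to extra damping of $b$, whereas a strongly damped converter cannot be efficient.

**Fictitious damping.** Replace $M$ by $M_\Lambda=M+\frac\Lambda2|b\rangle\langle b|$ and leave all controls unchanged. The new term is a force $-\Lambda b_j^\Lambda/2$ on the original system, so

$$s_j^\Lambda=s_j-\frac\Lambda2\int x_j\,b_j^\Lambda\,dt .$$

The damping cannot absorb more than the unit input, so $\Lambda\|b_j^\Lambda\|^2\le1$. The Cauchy–Schwarz inequality gives $|s_j-s_j^\Lambda|\le\frac12\sqrt\Lambda\,\|x_j\|$. Summing over $j$,

$$n\sqrt\eta\le\sum_j|s_j^\Lambda|+\tfrac12\sqrt{\Lambda nX}.\tag{S3}$$

Sections C and D show that, for all $\Lambda>0$,

$$\sum_j|s_j^\Lambda|\le\sqrt{n\bar\Gamma\mathcal TZ/\Lambda},\tag{S4}$$

with $Z=g$ for conventional converters and $Z=g^2/\max(R,\kappa_{\rm i})$ in general. Inserting this in Eq. (S3) and minimizing over $\Lambda$ gives $n^2\eta\le2n\sqrt{\bar\Gamma\mathcal TZX}$. With Eq. (S2),

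$$N_{\rm add}\ge\frac{\epsilon\eta R}{4Z},$$

which yields Eqs. (3) and (7). In the rest of sections B–D, all amplitudes refer to the damped converter.

**Bounded occupations.** Any normalized superposition of the inputs gives $|c|^2+|p|^2\le1$ at all times. The $2\times n$ matrix with columns $(c_j,p_j)$ therefore has norm at most one, and its product with its adjoint lies between $0$ and the identity. Thus

$$\sum_j|c_j|^2\le1,\qquad\Big|\sum_jp_j^*c_j\Big|\le\tfrac12 .\tag{S5}$$

This holds with the pump on or off.

**Readout is a contraction.** Split the non-optical amplitudes into a part computed without the force $-iGa|b\rangle$ and a remainder $\phi$ driven by that force alone. Let $b^\circ$ be the nanobeam amplitude in the first part. Set $y=2G^*b^\circ/\sqrt\kappa$, so that $|y|^2=\Gamma|b^\circ|^2$. The remainder evolves passively and its exchange terms with $a$ cancel, giving

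$$\frac{d}{dt}\left(\langle\phi|\phi\rangle+|a|^2\right)\le-\kappa|a|^2+\sqrt\kappa\,|a||y| .$$

Integrating from rest gives $\|\sqrt\kappa\,a\|\le\|y\|$. The argument holds for any drive $y$, so

$$\sqrt\kappa\,a=Vy,\qquad\|V\|\le1,\tag{S6}$$

where the linear operator $V$ does not depend on the input.

### C. Noise floor of conventional converters

Apply Eq. (S6) with the microwave circuit included among the non-optical amplitudes. Then $b_j^\circ$ is the response with the pump off. Writing $\nu(t)=\sum_j|b_j^\circ(t)|^2$, we have

$$\sum_j|s_j^\Lambda|^2\le\int_0^{\mathcal T}\Gamma\nu\,dt .\tag{S7}$$

With the pump off, Eqs. (S1) and (S5) give

$$\frac{d}{dt}\sum_j\langle\psi_j|\psi_j\rangle\le-\Lambda\nu+2g\Big|\sum_jp_j^*c_j\Big|\le-\Lambda\nu+g .\tag{S8}$$

For a single mechanical mode, the left side is $\dot\nu$, so $\nu\le g/\Lambda$.

For a static microwave circuit, extend the inputs to a complete orthonormal set on $t\ge0$. This can only increase $\nu$. The unpumped system is time invariant, so $\nu(t)$ becomes the integral over $[0,t]$ of a squared impulse response and is nondecreasing. Integrating Eq. (S8) gives $\Lambda\int_0^t\nu\,dt'\le gt$ for all $t$. Hence $\nu\le g/\Lambda$ again.

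In both cases Eq. (S7) gives $\sum_j|s_j^\Lambda|^2\le\bar\Gamma\mathcal Tg/\Lambda$. The Cauchy–Schwarz inequality then gives Eq. (S4) with $Z=g$.

### D. Noise floor of all passive converters

Now treat the actual force $F_j=g_{\rm em}c_j$ as given, and apply Eq. (S6) to the mechanical network alone. Because this network is static,

$$b_j^\circ(t)=\int_0^tq(t-t')F_j(t')\,dt',\qquad q(t)=-i\langle b|e^{-M_\Lambda t}|p\rangle .$$

An excitation starting in $p$ is absorbed at most once, so $\Lambda\|q\|^2\le1$. The map $Q:F_j\mapsto y_j$ has a kernel of squared modulus $\Gamma(t)|q(t-t')|^2$. Its Hilbert–Schmidt norm therefore obeys $\|Q\|_{\rm HS}^2\le\bar\Gamma\mathcal T/\Lambda$.

Since $s_j^\Lambda=\langle Q^\dagger V^\dagger f_j,F_j\rangle$ and the $f_j$ are orthonormal,

$$\sum_j|s_j^\Lambda|\le\|VQ\|_{\rm HS}\Big(\sum_j\|F_j\|^2\Big)^{1/2}\le\Big(\frac{\bar\Gamma\mathcal T}{\Lambda}\,g^2\sum_j\|c_j\|^2\Big)^{1/2}.$$

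Equation (S5) gives $\sum_j\|c_j\|^2\le\mathcal T=n/R$. Internal loss cannot absorb more than the input, so also $\kappa_{\rm i}\|c_j\|^2\le1$. This proves Eq. (S4) with $Z=g^2/\max(R,\kappa_{\rm i})$.

### E. Emission and compression of the chirp

**Sweep.** For $|t|\le T/2$ and real $g_{\rm em}$,

$$\dot c=-i\delta(t)c-ig_{\rm em}p,\qquad \dot p=-\tfrac W2p-ig_{\rm em}c,\tag{S9}$$

starting from $c=1$ and $p=0$. At $t=T/2$, a fast microwave swap replaces what remains in $c$ by the next signal. The emitted wave is $w=\sqrt W\,p$. The line multiplies its transform $\int we^{i\omega t}dt$ by $S(\omega)$. The resulting wave $w_S$ drives the nanobeam through $\dot b=-\frac W2b+\sqrt W\,w_S$.

Define $\theta(t)$ by $\tan\theta=2\beta t/W$. It runs between $\pm\theta_0$, where $W=\beta T\cot\theta_0$. Let

$$\chi=\frac1{W/2-i\beta t}=\frac2W\cos\theta\,e^{i\theta},\qquad\text{so that}\qquad {\rm Re}\chi\,dt=\frac W2|\chi|^2dt=\frac{d\theta}\beta .$$

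We choose the detuning

$$\delta=\beta t+2\dot\theta-g_{\rm em}^2\,{\rm Im}\chi .$$

Let $C$ solve $\dot C=-g_{\rm em}^2({\rm Re}\chi)\,C$ with $C(-T/2)=1$, and put $A=g_{\rm em}C$. We use two settings, in which either $g_{\rm em}$ or $A$ is constant.

**Emitted wave.** By substitution, the pair

$$c_0=Ce^{-2i\theta-i\beta t^2/2},\qquad p_0=-iA\chi^*e^{-i\beta t^2/2}$$

solves the first of Eqs. (S9) exactly. It solves the second up to a residual force $r$, with

$$|r|=\Big|\frac{d}{dt}(A\chi^*)\Big|\le g(\beta+g^2)|\chi|^2$$

in both settings. We set $p_0=0$ outside the sweep. To make the trial solution start from zero and stay continuous, we add two edge terms to it:

$$-p_0(-T/2)\,e^{-W(t+T/2)/2}\quad(t>-T/2),\qquad p_0(T/2)\,e^{-W(t-T/2)/2}\quad(t>T/2).$$

Their moduli have a combined time integral of at most $8g\cos\theta_0/W^2$.

Two residual forces separate the trial wave from the true one.

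- The force $r$ acts on $p$. Its response $p_r$ obeys $W\|p_r\|^2\le2\|p_r\|\|r\|$, so it changes $w$ by at most $2\|r\|/\sqrt W$ in norm. Since $\int|\chi|^4dt\le4\pi/\beta W^3$, this is at most $4\sqrt\pi\,g(\beta+g^2)/(\sqrt\beta\,W^2)$.
- The edge terms exert a force on $c$. By passivity, it changes $w$ by at most the time integral of its modulus, $8g^2\cos\theta_0/W^2$.

A change in $w$ alters $b$ by no more than its norm.

**Focus.** With $k_0(s)=\sqrt W e^{-Ws/2}$, the nanobeam amplitude is $b(D+\tau)=\int w(t)\,k(\tau-t)\,dt$, where

$$k(\tau)=\sqrt{\frac\beta{2\pi i}}\int_0^\infty k_0(s)\,e^{i\beta(\tau-s)^2/2}ds,\qquad|k|\le\frac2{\sqrt W}\sqrt{\frac\beta{2\pi}} .$$

The edge terms therefore contribute at most $16g\cos\theta_0\sqrt{\beta/2\pi}/W^2$. The main term has the envelope $u=-i\sqrt W A\chi^*$, with $\|u\|^2=1-C(T/2)^2\le1$. It contributes

$$b_0(D+\tau)=\sqrt{\frac\beta{2\pi i}}\int dt\,u(t)\int_0^\infty ds\,k_0(s)\,e^{i\beta t(s-\tau)}\,e^{i\beta(s-\tau)^2/2}.\tag{S10}$$

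At $\tau=0$ we replace the last exponential by one. By the Cauchy–Schwarz inequality and Plancherel's theorem, the error is at most $\frac\beta2\|s^2k_0\|=\sqrt6\,\beta/W^2$. The integral over $s$ then equals $\sqrt W\chi$, which gives

$$\sqrt{\eta_{\rm em}}=|b(D)|=\sqrt{\frac2{\pi\beta}}\int_{-\theta_0}^{\theta_0}A\,d\theta+\xi .\tag{S11}$$

Adding the four errors,

$$|\xi|\le\frac1{W^2}\left[\frac{4\sqrt\pi\,g(\beta+g^2)}{\sqrt\beta}+8g^2\cos\theta_0+16g\cos\theta_0\sqrt{\frac\beta{2\pi}}+\sqrt6\,\beta\right].\tag{S12}$$

**Constant coupling.** With $\mu=2g^2/\beta$, we have $A=ge^{-\mu(\theta+\theta_0)/2}$. To leading order,

$$\eta_{\rm em}=\frac4{\pi\mu}\left(1-e^{-\mu\theta_0}\right)^2 .$$

Choosing $\theta_0=\pi/3$ and $\mu\theta_0=1$ gives Eq. (4). The bracket in Eq. (S12) is then below $29g^2$, so $|\xi|<20(R/g)^2$.

**Shaped coupling.** Fix $0<E<1$, and take $A=g\sqrt{1-E}$ and $\beta=4\theta_0g^2(1-E)/E$. Then $C^2$ falls linearly in $\theta$ from $1$ to $1-E$, so $g_{\rm em}=A/C\le g$. To leading order,

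$$\eta_{\rm em}=\frac{2\theta_0}\pi E,\qquad W=4\theta_0\cot\theta_0\,\frac{1-E}E\,\frac{g^2}R .$$

Any $\eta_{\rm em}<1$ is reached by taking $E$ close to $1$ and $\theta_0$ close to $\pi/2$. The example at $\eta=1/2$ uses $E=0.85$ and $\theta_0=5\pi/12$.

**Cross-talk.** The envelope $u$ has total variation $O(g/\sqrt W)$, including its jumps at the ends. Integration by parts bounds the integral over $t$ in Eq. (S10) by $O\big(g/(\sqrt W\beta|s-\tau|)\big)$. At the other readout times, $\tau=\pm T,\pm2T,\dots$, this gives an amplitude $O(R^2/g^2)$, as do the residual and edge terms. The probability that a signal appears in any given other slot is thus $O(R^4/g^4)$.

**Finite bandwidth.** A phase that is quadratic at all frequencies is an idealization. Integration by parts shows that the part of $w$ outside $|\omega|\le\beta T$ has norm $O(R/g)$, so the leading-order result needs $S$ only within this band. There it can be approximated arbitrarily well by a causal passive filter. To see this, cut $S$ off smoothly outside the band and take $D$ large enough that the acausal tail of the impulse response is negligible.

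### F. Readout and losses

The wave arriving at the nanobeam carries only signal and vacuum. The thermal occupation of $b$ is therefore $\int_0^\infty h(t-s)e^{-Ws}ds$, which equals $h/W$ when $K$ varies little in a time $1/W$. The direct effect of the previous pump pulse on $b$ has decayed by the negligible factor $e^{-WT/2}$.

A pulse of duration $\tau_{\rm p}$, with $1/\kappa\ll\tau_{\rm p}\ll1/W$, acts as a beam splitter of transmissivity $1-e^{-U}$ on signal and noise alike. This gives Eq. (5). For weak pulses the upper limit on $\tau_{\rm p}$ is mild. Averaging Eq. (S10) over the pulse inserts a factor ${\rm sinc}(\beta t\tau_{\rm p}/2)$, which exceeds 0.96 for $\tau_{\rm p}=1/W$ in the setting of Eq. (4).

Instantaneous heating $\epsilon_0\Gamma$ during a weak rectangular pulse adds $\tau_{\rm p}^{-2}\iint\epsilon_0\Gamma\min(t,t')\,dt\,dt'=\epsilon_0U/3$ phonons to the mode that is read. Dividing by $\eta_{\rm em}$ gives the term quoted in the Discussion.

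At constant coupling, microwave loss multiplies $C$ by $e^{-\kappa_{\rm i}(t+T/2)/2}$ and adds at most $\kappa_{\rm i}/W$ to Eq. (S12). Uniform waveguide loss multiplies the amplitude by $\sqrt\lambda$. Neither adds noise when cold. To leading order, $\eta_{\rm em}$ is therefore at least $\lambda e^{-\kappa_{\rm i}T}$ times its lossless value, and Eq. (6) scales as $\eta_{\rm em}^{-2}$. For $R<\kappa_{\rm i}\ll g$, a sweep of duration $1/\kappa_{\rm i}$ gives

$$N_{\rm add}\lesssim2.91\,e^2\lambda^{-2}\,\epsilon\eta\,\frac{R\kappa_{\rm i}}{g^2}.$$

### G. A one-way link from reciprocal components

Our model allows an acoustic isolator, but the balanced arrangement used in microwave amplifiers [24] also works. Two identical piezoelectric blocks, each with its own identically swept resonator, are joined by a 50:50 acoustic directional coupler. Their waves $w_1$ and $w_2$ leave as $(w_1+iw_2)/\sqrt2$ towards the nanobeam and $(iw_1+w_2)/\sqrt2$ towards a cold absorber.

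A signal loaded in the combination $(1,-i)/\sqrt2$ obeys Eq. (S9) and is sent entirely towards the nanobeam. A wave returning from the nanobeam reaches the blocks as $(1,i)/\sqrt2$. Both blocks reflect it in the same way, so the reflections cancel at the nanobeam port. Sections E and F then apply unchanged.

A conventional converter given two such blocks has at most twice the flux in Eq. (S8). Its floor is thus lower than Eq. (3) by at most a factor of two, and the separation between the linear and quadratic laws remains.
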